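\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}{Corollary}[theorem]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\title[Stability of generalized finite differences]{A nonlocal biharmonic energy and the stability of generalized finite differences of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
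The generalized finite difference method approximates derivatives on a point cloud by differentiating local least squares polynomials. Its consistency is classical. The stability of the resulting square system on irregular nodes has remained open at the orders for which the weights must change sign. We prove stability for the Poisson problem, for every polynomial degree $m\ge2$ and on every bounded Lipschitz domain, when the Dirichlet data are imposed by interpolation in a collar. The nodes may be arbitrary if the fit is weighted by cell volumes, and the stencil radius $\delta$ is a large but fixed multiple of the fill distance. For smooth solutions the error is $O(\delta^{m-1})$ in a discrete $H^1$ norm and, in the plane, in the maximum norm. We also exclude spurious unstable eigenvalues. The proof compares the scheme with a nonlocal Laplacian and measures the difference by a weighted nonlocal biharmonic energy.
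\end{abstract}

\maketitle

\section{Introduction}

Finite differences on irregular nodes have been used in computational mechanics since the work of Jensen \cite{Jensen} and of Liszka and Orkisz \cite{LO}; see also \cite{BUG}. At each node one fits a polynomial of degree $m$ to the nearby values of the unknown and applies the differential operator to that polynomial. This \emph{generalized finite difference method} needs no mesh and gives a sparse square system. If the stencils have radius $\delta$, the truncation error for the Laplacian is $O(\delta^{m-1})$. Estimates of this type are well developed, for quasi-uniform nodes \cite{MSD} and for random ones \cite{TAS}.

Convergence also requires stability, and here much less is known. The matrix is not symmetric and does not come from a variational principle. The usual substitute is a discrete maximum principle \cite{DKL,Seibold,YT}, which needs nonnegative off-diagonal weights. It is unavailable for $m\ge4$: a formula with such weights cannot annihilate $|x-x_i|^4$ and be exact on $|x-x_i|^2$.

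Several ways around this obstacle have been explored. One can compute the stability constant of each given matrix \cite{Schaback}, or push the weights toward diagonal dominance by linear programming \cite{JLYH}. One can oversample and solve a rectangular system by least squares \cite{TLH,Davydov}. Fourier analysis of meshfree collocation has been carried out on Cartesian grids \cite{LTTF}. On spheres, a kernel-based square scheme converges when the stencils grow with the number of nodes \cite{EHNRW}. To our knowledge, the following problem has remained open: \emph{is the square least-squares-polynomial scheme of high order stable on irregular nodes, with stencils of bounded size?} We show that it is, once the stencils are large enough. The table places this result among the earlier ones.

\begin{center}
\begin{tabular}{l|l|l}
\bf Approach & \bf System & \bf Order\\ \hline
Maximum principle & square & at most two\\
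Oversampling & rectangular & high\\
Kernel methods on spheres & square, growing stencils & high\\
This paper & square, bounded stencils & arbitrary
\end{tabular}
\end{center}

Our proof involves an energy similar to that of Radu, Toundykov and Trageser \cite{RTT}. They iterate a nonlocal Laplacian $\cL_\delta$ and show that the resulting biharmonic energy $\int|\cL_\delta U|^2$ is coercive on functions that vanish in a collar. We use a weighted energy of this type to measure a discretization error. A large stencil resembles the kernel of a nonlocal Laplacian, so the scheme is a perturbation of $\cL_\delta$. The transpose of the perturbation does not annihilate constants, which obstructs an estimate by the Dirichlet energy. However, the perturbation itself annihilates affine functions. This makes it small with respect to the biharmonic energy, uniformly in $\delta$.

\medskip
\noindent{\bf Boundary conditions.} As in \cite{RTT}, the boundary is replaced by a collar whose width is comparable to $\delta$. At a node in the collar we require the unknown to agree with a polynomial fit that takes the Dirichlet value at the nearest boundary point. Closing a scheme by interpolation is a classical device \cite{Collatz,PPW}. We take the radius of this fit to be a large multiple of $\delta$. The closure is then accurate to high order, and it is also a small perturbation of the collar condition of \cite{RTT}. Only the usual Dirichlet data are used.

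\medskip
Some of our tools have well-known ancestors. Absorbing a nondivergence perturbation into a second-order estimate is the method of Cordes \cite{Cordes}, and weights given by the distance to the boundary go back at least to Ne\v cas \cite{Necas}. Splitting a function into a mollification and a remainder is standard for nonlocal energies \cite{BBM}. Nonlocal operators serve as intermediaries for meshfree schemes in \cite{SS,TYYP,YT}, and sign-changing kernels are studied in \cite{MD}. To prove that our kernels give coercive operators we use the phase substitution of Lorch and Szego \cite{LS}.

The contributions of this paper are the following:
\begin{itemize}
\item we reduce stability on irregular nodes to the positivity of one radial function, and we verify this condition in all degrees and all dimensions $d\ge2$ for the weights $(1-|z|^2)^\beta$, $\beta\ge0$ (Theorem \ref{thm:symbol});
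\item we prove a stability estimate on Lipschitz domains, together with a resolvent bound that gives stability for the heat equation (Theorem \ref{thm:stab} and its corollaries);
\item we prove convergence with the order of the truncation error, and convergence without a rate for nonsmooth solutions (Theorems \ref{thm:conv} and \ref{thm:rough}).
\end{itemize}

Section 2 defines the scheme and its nonlocal counterpart. Sections 3 and 4 treat the symbol and the coercivity of the nonlocal operator, and Section 5 compares the two operators. Stability is proved in Section 6 and convergence in Section 7.

\section{Background}

Throughout, $\Om\subset\R^d$ is a bounded Lipschitz domain, $d\ge2$, and $m\ge2$ is an integer. The parameters are the horizon $\delta>0$, a resolution $\kappa\in(0,1/4]$ and a number $R\ge3$. We always assume $R\delta\le r_0$, where $r_0$ is small and depends only on $\Om$. Balls are closed. We write $\|\cdot\|$ and $\|\cdot\|_E$ for the norms of $L^2(\R^d)$ and $L^2(E)$, and set
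\[
\rho(x):=\delta+\dist(x,\R^d\setminus\Om).
\]
The values of $\rho$ at two points within distance $L\delta$ have ratio at most $1+L$. We use this fact without comment.

Fix an angle $\alpha\in(\pi/2,\pi)$ and let $S:=\{0\}\cup\{\lambda\in\mathbb C:|\arg\lambda|\le\alpha\}$. Constants $c,C>0$ depend only on $\Om$, $m$, $\alpha$ and the weight $w$ introduced below. Dependence on $R$ is shown by a subscript.

\subsection{Nodes}
Let $X=\{x_1,\dots,x_N\}\subset\Om$ be distinct nodes, carrying masses $V_j>0$.

\begin{assumption}[Nodes]\label{as:nodes}
There is a partition of $\Om$ into measurable cells $D_j\subset B(x_j,\kappa\delta)$ of positive volume such that the numbers $\vartheta_j:=V_j/|D_j|$ satisfy
\[
|\vartheta_j/\vartheta_i-1|\le\kappa\quad\text{whenever}\quad|x_i-x_j|\le2R\delta .
\]
\end{assumption}

We identify a vector $u\in\mathbb C^N$ with the function that equals $u_j$ on $D_j$ and vanishes outside $\Om$.

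\begin{proposition}[Examples]\label{prop:ex}
Assumption \ref{as:nodes} holds in the following cases.
\begin{enumerate}
\item[(a)] The nodes are arbitrary, with fill distance $h:=\sup_{x\in\Om}\dist(x,X)$; $V_j$ is the volume of the Voronoi cell of $x_j$ in $\Om$; and $\delta\ge h/\kappa$.
\item[(b)] $V_j=1$; the nodes are the points of $h\mathbb Z^d\cap\Om$, each moved by at most $Lh$; and $\delta\ge C_Lh/\kappa^2$.
\item[(c)] $V_j=1$; the nodes are independent samples from a positive density $p\in C(\overline\Om)$; $\delta$ is small in terms of $p,\kappa,R$; and $N\delta^d\ge C_p\kappa^{-d-2}\log N$. In this case the assumption holds with probability at least $1-N^{-2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
In (a) take the Voronoi cells. For (b) and (c), choose a maximal $\kappa\delta/2$-separated subset of $\Om$. Its Voronoi cells $Z$ in $\Om$ have diameter at most $\kappa\delta$ and volume at least $c(\kappa\delta)^d$. If $Z$ contains $N_Z\ge1$ nodes, cut it into $N_Z$ parts of equal volume. Then $\vartheta_j=N_Z/|Z|$ for $x_j\in Z$.

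In (b), $|N_Zh^d-|Z||$ is bounded by the volume of a $C_Lh$-neighborhood of $\partial Z$. Since $Z$ is the intersection of $\Om$ with a convex set, this volume is at most $C_Lh(\kappa\delta)^{d-1}$. In (c), Chernoff's inequality and a union bound give $|N_Z/(N\int_Zp)-1|\le\kappa/10$ for all $Z$, and we use the uniform continuity of $p$.
\end{proof}

In case (b), and in case (a) for quasi-uniform nodes, the number of nodes in a stencil can thus be kept bounded as $N\to\infty$.

\subsection{Operators}
A \emph{weight} is a bounded, radial, almost everywhere continuous function $w\ge0$ on $\R^d$ that vanishes for $|z|\ge1$ and has positive integral. Let $\cP_m$ denote the polynomials of degree at most $m$, and $\cP_m^0$ those that vanish at the origin. Put
\[
\cI:=\{i:\dist(x_i,\partial\Om)>2\delta\},\qquad \cC:=\{1,\dots,N\}\setminus\cI,\qquad \Om':=\bigcup_{i\in\cI}D_i .
\]
The \emph{collar} is $\Om\setminus\Om'$. Note that $\dist(\Om',\partial\Om)\ge7\delta/4$, and that $\rho\le4\delta$ outside $\Om'$.

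\begin{definition}[Generalized finite differences]\label{def:gfd}
For $i\in\cI$ let $p_i\in\cP_m$ minimize
\[
\sum_jV_j\,w\Big(\frac{x_j-x_i}{\delta}\Big)\,|p(x_j)-u_j|^2\quad\text{subject to}\quad p(x_i)=u_i .
\]
We denote by $(\Delta_Xu)_i$, $(\nabla_Xu)_i$ and $(D^2_Xu)_i$ the Laplacian, the gradient and the Hessian of $p_i$ at $x_i$.
\end{definition}

\begin{definition}[Collar interpolation]\label{def:B}
For $i\in\cC$ choose a point $b_i\in\partial\Om$ nearest to $x_i$. Let $q_i\in\cP_m$ minimize
\[
\sum_{x_j\in B(b_i,R\delta)}V_j\,|q(x_j)-u_j|^2\quad\text{subject to}\quad q(b_i)=0,
\]
and set $(Bu)_i:=q_i(x_i)$.
\end{definition}

We show in Section 5 that these fits are unique for small $\kappa$. The scheme for the problem $-\Delta v=f$ in $\Om$, $v=g$ on $\partial\Om$, is
\begin{equation}\label{scheme}
\begin{cases}
-(\Delta_Xu)_i=f(x_i), & i\in\cI,\\
u_i-g(b_i)=\big(B(u-g(b_i))\big)_i, & i\in\cC .
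\end{cases}
\end{equation}
Its matrix, with the collar rows rescaled, is the case $\lambda=0$ of
\[
(A_\lambda u)_i:=\begin{cases}\lambda u_i-(\Delta_Xu)_i, & i\in\cI,\\ \delta^{-2}\big(u_i-(Bu)_i\big), & i\in\cC.\end{cases}
\]

\begin{definition}[Nonlocal Laplacian of the scheme]
Let $K\in\cP_m^0$ be the unique polynomial with
\begin{equation}\label{repr}
\int Kp\,w\,dz=\Delta p(0)\quad\text{for all }p\in\cP_m^0,
\end{equation}
and put $\gamma:=Kw$. Define
\[
\cL_\delta U(x):=\delta^{-2}\int\gamma(z)\big(U(x+\delta z)-U(x)\big)\,dz,\qquad
\sigma(\zeta):=\int\gamma(z)\big(1-\cos(\zeta\cdot z)\big)\,dz .
\]
\end{definition}

By uniqueness, $K$ is radial. The operator $-\cL_\delta$ is the Fourier multiplier $\delta^{-2}\sigma(\delta\xi)$. For $m\ge4$ we have $\int\gamma|z|^4dz=0$, so $\gamma$ changes sign.

\begin{assumption}[Admissible weight]\label{as:w}
$\sigma(\zeta)>0$ for $\zeta\ne0$, and $M_0:=\int\gamma\,dz>0$.
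\end{assumption}

By \eqref{repr}, $\sigma(\zeta)=|\zeta|^2+O(|\zeta|^4)$ near the origin. Also $\sigma\to M_0$ at infinity. Hence Assumption \ref{as:w} gives
\begin{equation}\label{symb}
c\min(|\zeta|^2,1)\le\sigma(\zeta)\le C\min(|\zeta|^2,1).
\end{equation}

\section{Positivity of the symbol}

We first need an inequality for Bessel functions. Recall that a function $F$ on $(0,\infty)$ is \emph{completely monotone} if $(-1)^kF^{(k)}\ge0$ for all $k\ge0$. By Bernstein's theorem, such a function is the Laplace transform of a positive measure.

\begin{lemma}\label{lem:bessel}
Let $1\le q<\mu$, $1\le b\le2$ and $T>0$. Then
\[
I:=\int_0^Tx^{-q}J_\mu(x)\,dx+bT^2\int_T^\infty x^{-q-2}J_\mu(x)\,dx>0 .
\]
\end{lemma}

\begin{proof}
Both integrals converge absolutely. For $\mu>1/2$ the function
\[
P(x):=\tfrac\pi2\,x\big(J_\mu(x)^2+Y_\mu(x)^2\big)
\]
is completely monotone and tends to $1$ at infinity \cite{LS}. The Wronskian identity gives
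\[
J_\mu(x)=\Big(\frac{2P(x)}{\pi x}\Big)^{1/2}\sin\theta(x),\qquad\theta(x):=\int_0^x\frac{dy}{P(y)} .
\]
Regard $x$ as a function of $\theta\in(0,\infty)$, so that $x'=P(x)$.

As in \cite{LS}, the functions $P(x(\theta))^s$ for $s>0$, and $W(x(\theta))$ for completely monotone $W$, are completely monotone in $\theta$. This follows by induction on the order of the derivative. Indeed, suppose the sign conditions hold up to order $k$ for all the powers, and in particular for $x'$. The chain rule gives them up to order $k+1$ for $W(x(\theta))$, including the case $W=-P'$. Leibniz's rule applied to $\frac{d}{d\theta}P^s=sP'(x)P^s$ then gives them up to order $k+1$ for the powers.

Let $\theta_0=\theta(T)$. It follows that
\[
x^{-q-1/2}P(x)^{3/2}=\int e^{-s\theta}\,d\nu(s),\qquad
\frac{T^2}{x(\theta_0+y)^2}=\int e^{-s'y}\,d\nu'(s')\quad(y\ge0).
\]
Here $\nu'$ is a probability measure on $[0,\infty)$. The measure $\nu$ is positive and nonzero, and it has no atom at $0$ because the left side tends to zero as $\theta\to\infty$. By Fubini's theorem, $I=\sqrt{2/\pi}\iint I(s,s+s')\,d\nu\,d\nu'$, where for $0<s\le t$
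\begin{align*}
I(s,t)&:=\int_0^{\theta_0}e^{-s\theta}\sin\theta\,d\theta+be^{-s\theta_0}\int_0^\infty e^{-ty}\sin(\theta_0+y)\,dy\\
&\phantom{:}=\frac1{1+s^2}+e^{-s\theta_0}\operatorname{Im}\Big[e^{i\theta_0}\Big(\frac b{t-i}-\frac1{s-i}\Big)\Big].
\end{align*}
If $\theta_0\le\pi/2$, both integrals in the first line are positive, since the second one equals $(\cos\theta_0+t\sin\theta_0)/(1+t^2)$. Suppose $\theta_0>\pi/2$. Since $|bs-t|\le t$ and $0\le b-1\le1$,
\[
\Big|\frac b{t-i}-\frac1{s-i}\Big|=\frac{|bs-t-i(b-1)|}{|t-i|\,|s-i|}\le\frac1{\sqrt{1+s^2}} .
\]
Moreover $e^{-s\theta_0}<e^{-s}<(1+s^2)^{-1/2}$. Thus $I(s,t)>0$ in both cases.
\end{proof}

\begin{theorem}[Admissible weights]\label{thm:symbol}
If $m\in\{2,3\}$, every weight is admissible. For every $m\ge2$ and $\beta\ge0$, the weight that equals $(1-|z|^2)^\beta$ for $|z|<1$ is admissible.
\end{theorem}

\begin{proof}
Write $K=s\,k(s)$, where $s=|z|^2$ and $\deg k\le n:=\lfloor m/2\rfloor-1$. If $m\le3$, then $k$ is a positive constant, so $\gamma\ge0$ and the first claim follows.

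Now let $w=(1-s)^\beta$, and put $a=d/2+2$ and $q=d/2+\beta$. Taking $p=s^2,\dots,s^{n+1}$ in \eqref{repr} shows that $k$ is orthogonal to all polynomials of degree less than $n$ for the measure $s^a(1-s)^\beta ds$ on $(0,1)$. By Rodrigues' formula, $s^a(1-s)^\beta k(s)$ is a multiple of $\frac{d^n}{ds^n}[s^{a+n}(1-s)^{\beta+n}]$. Integrating by parts $n$ times, we obtain for $j\ge0$
\[
M_j:=\int\gamma|z|^{2j}dz=c_1\,(2-j)_n\,\frac{\Gamma(d/2+j+1)}{\Gamma(q+n+j+2)} ,
\]
where $(y)_n=y(y+1)\cdots(y+n-1)$. Since $M_1=2d$, we have $c_1>0$. Hence $M_0>0$.

Let $t=|\zeta|^2/4$. The mean of $\cos(\zeta\cdot z)$ over the sphere $|z|^2=s$ is $\sum_{j\ge0}(-ts)^j/(j!\,(d/2)_j)$. Therefore, with $c_2>0$,
\begin{equation}\label{sigphi}
\sigma=c_2\Big(\frac d2\varphi(t)+t\varphi'(t)\Big),\qquad
\varphi(t):=-\sum_{j\ge1}\frac{(2-j)_n\,(-t)^j}{j!\;\Gamma(q+n+j+2)} .
\end{equation}
The terms with $2\le j\le n+1$ vanish. For $j=n+2+l$ we have $(2-j)_n=(-1)^n(n+l)!/l!$. Setting $\mu=q+2n+3$, we find
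\[
\varphi''(t)=-t^n\sum_{l\ge0}\frac{(-t)^l}{l!\,\Gamma(\mu+1+l)}=-t^{n-\mu/2}J_\mu(2\sqrt t).
\]
This function is integrable, so $\varphi'$ has a limit at infinity. Since $\sigma$ is bounded and $c_2(t^{d/2}\varphi)'=t^{d/2-1}\sigma$, the function $\varphi$ is bounded, and that limit is zero. Consequently
\[
\varphi(t)=-\int_0^\infty\min(t,\tau)\,\varphi''(\tau)\,d\tau,\qquad \varphi'(t)=-\int_t^\infty\varphi''(\tau)\,d\tau .
\]
Insert these formulas in \eqref{sigphi} and substitute $\tau=x^2/4$. The result is a positive multiple of the quantity $I$ of Lemma \ref{lem:bessel}, with $T=|\zeta|$ and $b=(d+2)/d$.
\end{proof}

From now on $w$ is any admissible weight.

\section{Coercivity theorems}

Fix a smooth radial mollifier $\eta$ of integral one, supported in the unit ball. Write $U_\delta$ for the convolution of $U$ with $\delta^{-d}\eta(\cdot/\delta)$, and let $\cE(U):=-\int\overline U\,\cL_\delta U\,dx$. By \eqref{symb} and Plancherel's theorem,
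\begin{equation}\label{first}
\|\nabla U_\delta\|+\delta^{-1}\|U-U_\delta\|+\delta^{-1}\sup_{|z|\le1}\|U(\cdot+\delta z)-U\|\le C\cE(U)^{1/2}.
\end{equation}

The next inequality takes the place of the Poincar\'e inequality with a zero collar in \cite{RTT}.

\begin{proposition}[Nonlocal Hardy inequality]\label{prop:hardy}
If $U\in L^2(\R^d)$ vanishes outside $\Om'$, then $\|U/\rho\|+\|U_\delta/\rho\|\le C\cE(U)^{1/2}$.
\end{proposition}

\begin{proof}
We have $U_\delta\in C_c^\infty(\Om)$. Hardy's inequality on Lipschitz domains \cite{Necas} states that $\|\phi/\dist(\cdot,\partial\Om)\|_\Om\le C\|\nabla\phi\|_\Om$ for $\phi\in H^1_0(\Om)$. Apply it to $U_\delta$, and use $\rho\ge\delta$ and \eqref{first} for $U-U_\delta$.
\end{proof}

Let $Q$ range over the half-open cubes of the lattice $\delta\mathbb Z^d$. Let $Q^*$ be the concentric cube of side $7\delta$, and $\rho_Q$ the value of $\rho$ at the center. Define
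\begin{align*}
O_1(U)^2&:=\delta^{-2}\sum_Q\min_{\ell\text{ constant}}\|U-\ell\|_{Q^*}^2,\\
O_2(U)^2&:=\delta^{-4}\sum_Q\rho_Q^2\min_{\ell\text{ affine}}\|U-\ell\|_{Q^*}^2 .
\end{align*}
Applying Poincar\'e's inequality to $U_\delta$ on each $Q^*$ gives
\begin{equation}\label{osc}
O_1(U)\le C\cE(U)^{1/2},\qquad O_2(U)\le C\big(\|\rho D^2U_\delta\|+\delta^{-2}\|\rho(U-U_\delta)\|\big).
\end{equation}

We now show that the weighted biharmonic energy $\int_{\Om'}\rho^2|\cL_\delta U|^2$ controls all these quantities. This is the case $\lambda=0$ of the following theorem.

\begin{theorem}[Collar problem]\label{thm:collar}
For $\lambda\in S$ and $H\in L^2(\Om')$ there is a unique $U\in L^2(\R^d)$ with
\begin{equation}\label{collar}
\lambda U-\cL_\delta U=H\ \text{ in }\Om',\qquad U=0\ \text{ outside }\Om' .
\end{equation}
Each of the quantities
\begin{gather*}
\|U/\rho\|,\quad\|U_\delta/\rho\|,\quad|\lambda|\,\|\rho U\|,\quad\|\rho D^2U_\delta\|,\\
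\delta^{-2}\|\rho(U-U_\delta)\|,\quad O_1(U),\quad O_2(U)
\end{gather*}
is at most $C\|\rho H\|_{\Om'}$.
\end{theorem}

\begin{proof}
\textbf{Step 1.} The compression of $-\cL_\delta$ to $L^2(\Om')$ is bounded and self-adjoint, and it is bounded below by a positive constant by Proposition \ref{prop:hardy}. So \eqref{collar} is uniquely solvable. For $\lambda\in S$ and $s,t\ge0$ we have
\begin{equation}\label{sector}
|\lambda s+t|\ge c(|\lambda|s+t).
\end{equation}
Testing with $\overline U$ therefore gives $\cE(U)\le C\|\rho H\|_{\Om'}\|U/\rho\|$. By Proposition \ref{prop:hardy},
\begin{equation}\label{energy}
\cE(U)^{1/2}+\|U/\rho\|+\|U_\delta/\rho\|\le C\|\rho H\|_{\Om'} .
\end{equation}
Outside $\Om'$ we have $U=0$ and $\rho\le4\delta$. There $\cL_\delta U$ involves only the values of $U$ on $\{\rho\le5\delta\}$. Young's inequality yields
\[
\|\rho\cL_\delta U\|_{\R^d\setminus\Om'}\le C\delta^{-1}\|U\|_{\{\rho\le5\delta\}}\le C\|U/\rho\| .
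\]
Hence, on the whole space,
\begin{equation}\label{whole}
\|\rho(\lambda-\cL_\delta)U\|\le C\|\rho H\|_{\Om'} .
\end{equation}

\textbf{Step 2.} There is a smooth function $\tilde\rho$ on $\R^d$ with
\[
c\rho\le\tilde\rho\le C\rho,\qquad|\nabla\tilde\rho|\le C,\qquad|D^2\tilde\rho|\le C/\rho .
\]
For instance, mollify the regularized distance to $\R^d\setminus\Om$ \cite[Ch.~VI, \S2]{Stein} at scale $\delta$, and add $\delta$.

Let $\nu$ be a finite signed measure on the unit ball that annihilates affine functions, and put $T_\nu U(x):=\delta^{-2}\int U(x+\delta z)\,d\nu(z)$. Then
\begin{multline*}
T_\nu(\tilde\rho U)-\tilde\rho\,T_\nu U=U\,T_\nu\tilde\rho\\
+\delta^{-2}\int\big(\tilde\rho(\cdot+\delta z)-\tilde\rho\big)\big(U(\cdot+\delta z)-U\big)\,d\nu(z).
\end{multline*}
By Taylor's formula, $|T_\nu\tilde\rho|\le C_\nu/\rho$. Thus \eqref{first} and \eqref{energy} give
\begin{equation}\label{comm}
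\|T_\nu(\tilde\rho U)-\tilde\rho\,T_\nu U\|\le C_\nu\|\rho H\|_{\Om'} .
\end{equation}

\textbf{Step 3.} The operator $\cL_\delta$ has the form $T_\nu$. So \eqref{whole} and \eqref{comm} bound $\|(\lambda-\cL_\delta)(\tilde\rho U)\|$. Plancherel's theorem and \eqref{sector} then give
\[
|\lambda|\,\|\tilde\rho U\|+\|\cL_\delta(\tilde\rho U)\|\le C\|\rho H\|_{\Om'} .
\]
For any $\nu$ as in Step 2, $|\hat\nu(\zeta)|\le C_\nu\min(|\zeta|^2,1)\le C_\nu\sigma(\zeta)$. Hence $\|T_\nu(\tilde\rho U)\|\le C_\nu\|\cL_\delta(\tilde\rho U)\|$. Using \eqref{comm} again, we get
\[
\|\rho\,T_\nu U\|\le C_\nu\|\rho H\|_{\Om'} .
\]
The entries of $D^2U_\delta$ and the function $\delta^{-2}(U-U_\delta)$ all have the form $T_\nu U$. Finally, use \eqref{osc}.
\end{proof}

\section{Comparison of the discrete and nonlocal operators}

In this section Assumption \ref{as:nodes} holds, and $\kappa$ is smaller than a constant depending only on $\Om,m,w$. Set
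\[
\eps:=\kappa+\Big(\int\sup_{|e|\le2\kappa}|w(z+e)-w(z)|^2\,dz\Big)^{1/2}.
\]
By dominated convergence, $\eps\to0$ as $\kappa\to0$.

\subsection{Interior nodes}

\begin{lemma}\label{lem:stencil}
For $i\in\cI$ the fit in Definition \ref{def:gfd} is unique, and
\[
(\Delta_Xu)_i=\delta^{-2}\sum_{|x_j-x_i|\le\delta}c_{ij}(u_j-u_i),\qquad|c_{ij}|\le C\delta^{-d}|D_j| .
\]
Put $c_{ij}=0$ for the other indices $j$. For every $x\in D_i$,
\begin{equation}\label{kernel}
\sum_j\int_{D_j}\Big|\frac{c_{ij}}{|D_j|}-\delta^{-d}\gamma\Big(\frac{y-x}\delta\Big)\Big|^2dy\le C\eps^2\delta^{-d}.
\end{equation}
In particular $\sum_jc_{ij}=M_0+O(\eps)$. Moreover,
\begin{equation}\label{fit}
\delta|(\nabla_Xu)_i|+\delta^2|(D_X^2u)_i|\le C|u_i|+C\Big(\delta^{-d}\sum_{|x_j-x_i|\le\delta}|D_j|\,|u_j|^2\Big)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $z_j=(x_j-x_i)/\delta$. On $\cP_m^0$ consider the form
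\[
(p,q)_i:=\sum_j\omega_j\,w(z_j)\,p(z_j)\overline{q(z_j)},\qquad\omega_j:=\frac{V_j}{\vartheta_i\delta^d}=\frac{\vartheta_j}{\vartheta_i}\,\frac{|D_j|}{\delta^d}.
\]
Fix $x\in D_i$. If $x+\delta z\in D_j$, then $|z-z_j|\le2\kappa$. The cells cover $B(x,(1+2\kappa)\delta)$. Hence, for any polynomial $p$, the step function that equals $(\vartheta_j/\vartheta_i)w(z_j)p(z_j)$ on $(D_j-x)/\delta$ is within $C_p\eps$ of $wp$ in $L^2$. Both functions are supported in $B(0,2)$.

Integrating, we see that the Gram matrix of $(\cdot,\cdot)_i$ in the monomial basis is within $C\eps$ of that of $L^2(w\,dz)$. For small $\kappa$ it is therefore uniformly positive definite. The polynomial $K_i\in\cP_m^0$ that represents $p\mapsto\Delta p(0)$ for $(\cdot,\cdot)_i$ differs from $K$ by $O(\eps)$.

Now $p_i(x_i+\delta\,\cdot)-u_i$ is the orthogonal projection of the data $u_j-u_i$ onto $\cP_m^0$. This gives \eqref{fit}, and it gives the formula for $\Delta_X$ with $c_{ij}=\omega_jw(z_j)K_i(z_j)$. The step function estimate with $p=K_i$ proves \eqref{kernel}.
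\end{proof}

Cell averages do not reproduce the nodal values of affine functions. We correct them as follows.

\begin{definition}[Sampling operator]
For $U\in L^2_{\rm loc}(\R^d)$ let
\[
(\Pi_0U)_j:=\frac1{|D_j|}\int_{D_j}U,\qquad(\Pi_1U)_j:=U_\delta(x_j)-(\Pi_0U_\delta)_j,\qquad\Pi:=\Pi_0+\Pi_1 .
\]
\end{definition}

If $\ell$ is affine, then $\ell_\delta=\ell$, and so $(\Pi\ell)_j=\ell(x_j)$.

\begin{proposition}\label{prop:compare}
For $U\in L^2(\R^d)$,
\begin{gather}
\|\rho^{\pm1}\Pi_1U\|\le C\kappa\|\rho^{\pm1}U\|,\qquad\|\rho^{\pm1}\Pi U\|\le C\|\rho^{\pm1}U\|,\label{pi}\\
\|\rho\,(\Delta_X\Pi U-\Pi_0\cL_\delta U)\|_{\Om'}\le C\eps\,O_2(U),\label{key}\\
\|\nabla_X\Pi U\|_{\Om'}\le CO_1(U),\qquad\|\rho D_X^2\Pi U\|_{\Om'}\le CO_2(U).\label{der}
\end{gather}
\end{proposition}

\begin{proof}
We have
\begin{equation}\label{pi1}
|(\Pi_1U)_j|\le\kappa\delta\sup_{B(x_j,\kappa\delta)}|\nabla U_\delta|\le C\kappa\delta^{-d}\int_{B(x_j,2\delta)}|U| .
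\end{equation}
The cells whose nodes lie within $3\delta$ of a given point have total volume at most $C\delta^d$. So \eqref{pi} follows from \eqref{pi1} and Jensen's inequality.

For $i\in\cI$ put
\[
E_i(U):=(\Delta_X\Pi U-\Pi_0\cL_\delta U)_i,\qquad[U]_i:=|(\Pi_0U)_i|+\delta^{-d/2}\|U\|_{B(x_i,3\delta)} .
\]
Averaging \eqref{kernel} over $x\in D_i$, and using $\sum_jc_{ij}=M_0+O(\eps)$, we get
\[
|(\Delta_X\Pi_0U-\Pi_0\cL_\delta U)_i|\le C\eps\delta^{-2}[U]_i .
\]
Since $\sum_j|c_{ij}|\le C$, inequality \eqref{pi1} gives $|(\Delta_X\Pi_1U)_i|\le C\kappa\delta^{-2}[U]_i$. Thus $|E_i(U)|\le C\eps\delta^{-2}[U]_i$.

Both $\Delta_X\Pi$ and $\cL_\delta$ annihilate affine functions. We may therefore replace $U$ on the right by $U-\ell$, for any affine $\ell$. Use the same $\ell$ for all nodes in a cube $Q$. Since $B(x_i,3\delta)\subset Q^*$ for these nodes,
\begin{align*}
\sum_{i\in\cI,\ x_i\in Q}|D_i|\,|E_i(U)|^2&\le C\eps^2\delta^{-4}\sum_{x_i\in Q}|D_i|\,[U-\ell]_i^2\\
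&\le C\eps^2\delta^{-4}\|U-\ell\|_{Q^*}^2 .
\end{align*}
Minimize over $\ell$, multiply by $\rho_Q^2$ and sum over $Q$ to obtain \eqref{key}.

By \eqref{fit} and \eqref{pi1}, $\delta|(\nabla_X\Pi U)_i|+\delta^2|(D_X^2\Pi U)_i|\le C[U]_i$. The operator $\nabla_X\Pi$ annihilates constants, and $D_X^2\Pi$ annihilates affine functions. The same summation proves \eqref{der}.
\end{proof}

\subsection{Collar nodes}

\begin{lemma}\label{lem:B}
For $i\in\cC$ the fit in Definition \ref{def:B} is unique. With $r=R\delta$,
\begin{equation}\label{Bpt}
|(Bu)_i|^2\le CR^{-2}r^{-d}\sum_{x_j\in B(b_i,r)}|D_j|\,|u_j|^2 .
\end{equation}
Consequently,
\begin{equation}\label{Bsmall}
\delta^{-1}\|Bu\|_{\Om\setminus\Om'}\le CR^{-1/2}\|u/\rho\| .
\end{equation}
\end{lemma}

\begin{proof}
By the cone condition, $\Om\cap B(b_i,r/2)$ contains a ball $B'$ of radius $cr$. For $q\in\cP_m$ let $\|q\|_\infty$ be the supremum of $|q|$ on $B(b_i,r)$. Equivalence of norms on $\cP_m$ gives
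\[
\|q\|_{B'}^2\ge cr^d\|q\|_\infty^2,\qquad\|\nabla q\|_\infty\le Cr^{-1}\|q\|_\infty .
\]
If $y\in D_j\cap B'$, then $x_j\in B(b_i,r)$ and $|q(y)-q(x_j)|\le C\kappa\|q\|_\infty$. For small $\kappa$ it follows that
\[
r^d\|q\|_\infty^2\le C\sum_{x_j\in B(b_i,r)}|D_j|\,|q(x_j)|^2 .
\]
This proves uniqueness. The fit $q_i$ is an orthogonal projection, and the numbers $\vartheta_j$ involved agree up to the factor $1+\kappa$. Hence $r^d\|q_i\|_\infty^2\le C\sum|D_j||u_j|^2$. Since $q_i(b_i)=0$ and $|x_i-b_i|\le2\delta$, we have $|q_i(x_i)|\le CR^{-1}\|q_i\|_\infty$. This gives \eqref{Bpt}.

Fix $j$. The cells $D_i$ with $i\in\cC$ and $x_j\in B(b_i,r)$ lie in $B(x_j,2r)$ and within $3\delta$ of $\partial\Om$. As $\Om$ is Lipschitz, their total volume is at most $C\delta r^{d-1}$. If there is such a cell, then $\rho\le2r$ on $D_j$. Therefore
\[
\|Bu\|_{\Om\setminus\Om'}^2\le CR^{-3}\|u\|_{\{\rho\le2r\}}^2\le CR^{-1}\delta^2\|u/\rho\|^2 .\qedhere
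\]
\end{proof}

\section{Well-posedness of the discrete problem}

\begin{theorem}[Stability]\label{thm:stab}
Let $\Om\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain, let $m\ge2$, and let $w$ be admissible. There are positive constants $R_0,\kappa_0,r_0,C$, depending only on $\Om,m,w,\alpha$, with the following property. Suppose that $R\ge R_0$, $\kappa\le\kappa_0$, $R\delta\le r_0$, and that the nodes satisfy Assumption \ref{as:nodes}. Then $A_\lambda$ is invertible for every $\lambda\in S$, and the solution of $A_\lambda u=F$ satisfies
\begin{equation}\label{stab}
\|u/\rho\|+\|\nabla_Xu\|_{\Om'}+\|\rho D_X^2u\|_{\Om'}+|\lambda|\,\|\rho u\|_{\Om'}\le C\|\rho F\| .
\end{equation}
\end{theorem}

\begin{proof}
We construct an approximate right inverse $P$ of $A_\lambda$.

\textbf{Step 1.} Given $F\in\mathbb C^N$, let $G_i=\delta^2F_i$ for $i\in\cC$ and $G_i=0$ for $i\in\cI$. Then $\|G\|\le\delta\|\rho F\|$. The discrete derivatives of $G$ are supported in $\{\rho\le5\delta\}$, so \eqref{fit} gives
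\begin{equation}\label{G}
\|G/\rho\|+\|\nabla_XG\|_{\Om'}+\|\rho D_X^2G\|_{\Om'}\le C\delta^{-1}\|G\|\le C\|\rho F\| .
\end{equation}
Let $U$ solve \eqref{collar} with the piecewise constant right side $H=F+\Delta_XG$. By \eqref{G}, $\|\rho H\|_{\Om'}\le C\|\rho F\|$. Define
\[
PF:=G+\Pi U .
\]
The map $P$ is linear. By Theorem \ref{thm:collar}, \eqref{pi}, \eqref{der} and \eqref{G}, the vector $u=PF$ satisfies \eqref{stab}.

\textbf{Step 2.} We estimate the residual of $u=PF$. Let $i\in\cI$. Averaging \eqref{collar} over $D_i$ gives
\[
\lambda(\Pi_0U)_i-(\Pi_0\cL_\delta U)_i=F_i+(\Delta_XG)_i .
\]
Since $G_i=0$, it follows that
\[
(A_\lambda u-F)_i=\lambda(\Pi_1U)_i-(\Delta_X\Pi U-\Pi_0\cL_\delta U)_i .
\]
By \eqref{pi}, \eqref{key} and Theorem \ref{thm:collar},
\[
\|\rho(A_\lambda u-F)\|_{\Om'}\le C\kappa|\lambda|\,\|\rho U\|+C\eps\,O_2(U)\le C\eps\|\rho F\| .
\]
For $i\in\cC$ we have $(\Pi_0U)_i=0$, and so $(A_\lambda u-F)_i=\delta^{-2}(\Pi_1U-Bu)_i$. On the collar, $\delta\le\rho\le4\delta$. By \eqref{pi} and \eqref{Bsmall},
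\[
\|\rho(A_\lambda u-F)\|_{\Om\setminus\Om'}\le C\kappa\|U/\rho\|+CR^{-1/2}\|u/\rho\|\le C(\kappa+R^{-1/2})\|\rho F\| .
\]

\textbf{Step 3.} The constants above do not depend on $\kappa$ or $R$. Choose $\kappa_0$ and $R_0$ so that
\[
\|\rho(A_\lambda PF-F)\|\le\tfrac12\|\rho F\|\quad\text{for all }F .
\]
Then $A_\lambda P$ is invertible, so $A_\lambda$ is surjective. Being a square matrix, $A_\lambda$ is invertible. Moreover,
\begin{equation}\label{inverse}
A_\lambda^{-1}F=P\tilde F,\qquad\tilde F:=(A_\lambda P)^{-1}F,\qquad\|\rho\tilde F\|\le2\|\rho F\| .
\end{equation}
Now \eqref{stab} follows from Step 1.
\end{proof}

\begin{remark}
The same proof applies with $B=0$. This is the volume-constrained problem, in which the values on the collar are prescribed.
\end{remark}

\begin{coro}[Pointwise bound]\label{cor:point}
If $d\in\{2,3\}$ and $A_0u=F$, then at every node
\[
|u_i|\le C_R\big(\rho(x_i)^{1-d/2}\|\rho F\|+\delta^2|F_i|\big).
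\]
\end{coro}

\begin{proof}
For $i\in\cI$ the equation reads $u_i\sum_jc_{ij}=\sum_jc_{ij}u_j+\delta^2F_i$, and $\sum_jc_{ij}\ge M_0/2$ if $\kappa_0$ is small. For $i\in\cC$ it reads $u_i=(Bu)_i+\delta^2F_i$. In both cases, Lemma \ref{lem:stencil} and \eqref{Bpt} give
\[
|u_i|\le C\delta^{-d/2}\|u\|_{B(x_i,2R\delta)}+C\delta^2|F_i| .
\]
By \eqref{inverse}, $u=G+\Pi U$, where $G$ and $U$ are built from $\tilde F$. Let $B_i=B(x_i,3R\delta)$. By \eqref{pi1}, the first term on the right is at most
\[
C_R\Big(\sup_{B_i}|U_\delta|+\delta^{-d/2}\|U-U_\delta\|_{B_i}+\delta^{-d/2}\|G\|_{B_i}\Big).
\]
On $B_i$ the function $\rho$ is comparable to $\rho(x_i)$, with constants depending on $R$. We bound the three terms in turn.

Since $d\le3$, the embedding $H^2\subset L^\infty$ on the ball $B(x,\rho(x)/2)$ gives, after scaling,
\[
|U_\delta(x)|\le C\rho(x)^{1-d/2}\big(\|U_\delta/\rho\|+\|\rho D^2U_\delta\|\big)\le C\rho(x)^{1-d/2}\|\rho F\| .
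\]
By Theorem \ref{thm:collar}, the second term is at most $C_R\delta^{2-d/2}\rho(x_i)^{-1}\|\rho F\|$, and $\delta\le\rho(x_i)$. The third term is at most $2\delta^{1-d/2}\|\rho F\|$, and it vanishes unless $\rho(x_i)\le C_R\delta$.
\end{proof}

Increase $R_0$, if necessary, so that $CR_0^{-1/2}<1$ in \eqref{Bsmall}. Then every vector on $\cI$ has a unique extension with $u_i=(Bu)_i$ for $i\in\cC$. Applying $\Delta_X$ to this extension defines a square matrix $\Delta_X^D$ on $\cI$, the discrete Dirichlet Laplacian.

\begin{coro}[Spectrum and heat equation]
Every eigenvalue $z$ of $\Delta_X^D$ is nonzero and satisfies $|\arg(-z)|<\pi-\alpha$. Moreover,
\[
\|\rho\,e^{t\Delta_X^D}u\|_{\Om'}\le C\|\rho u\|_{\Om'}\quad\text{for all }t\ge0 .
\]
\end{coro}

\begin{proof}
Apply Theorem \ref{thm:stab} with $F=0$ on the collar. It shows that $\lambda-\Delta_X^D$ is invertible for $\lambda\in S$. For $\lambda\ne0$ the inverse is bounded by $C/|\lambda|$ in the norm $\|\rho\,\cdot\|_{\Om'}$. Since $\alpha>\pi/2$, the contour integral for the exponential gives the last estimate.
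\end{proof}

\section{Convergence results}

In this section the hypotheses of Theorem \ref{thm:stab} hold, with $R$ fixed. In particular, the scheme \eqref{scheme} has a unique solution $u$.

\subsection{Smooth solutions}

\begin{theorem}\label{thm:conv}
Let $v\in C^{m+1}(\R^d)$ have derivatives up to order $m+1$ bounded by $M$. Let $f=-\Delta v$ and $g=v|_{\partial\Om}$. Then the error $e_i:=u_i-v(x_i)$ satisfies
\[
\|e/\rho\|+\|\nabla_Xe\|_{\Om'}+\|\rho D_X^2e\|_{\Om'}\le C_RM\delta^{m-1}.
\]
If $d=2$, then $\max_i|e_i|\le C_RM\delta^{m-1}$. If $d=3$, then $|e_i|\le C_RM\rho(x_i)^{-1/2}\delta^{m-1}$.
\end{theorem}

\begin{proof}
Let $F=A_0e$. For $i\in\cI$ we have $F_i=(\Delta_Xv)_i-\Delta v(x_i)$. The operator $\Delta_X$ is exact on $\cP_m$, and $\sum_j|c_{ij}|\le C$. Subtracting the Taylor polynomial of $v$ at $x_i$ gives $|F_i|\le CM\delta^{m-1}$.

For $i\in\cC$ we have $\delta^2F_i=(B\tilde v)_i-\tilde v(x_i)$, where $\tilde v=v-v(b_i)$. This expression vanishes when $\tilde v$ is a polynomial in $\cP_m$ that is zero at $b_i$. Subtracting the Taylor polynomial of $\tilde v$ at $b_i$ and using \eqref{Bpt}, we get $|F_i|\le C_RM\delta^{m-1}$.

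Now apply Theorem \ref{thm:stab} and Corollary \ref{cor:point}.
\end{proof}

In cases (a) and (b) of Proposition \ref{prop:ex} we may take $\delta$ to be a fixed multiple of $h$, and the error is then $O(h^{m-1})$. In case (c) we obtain the rate $(\log N/N)^{(m-1)/d}$.

\begin{remark}[Hinged plates]
As in \cite{RTT}, the problem $\Delta^2v=f$ with $v$ and $\Delta v$ given on $\partial\Om$ splits into two Poisson problems. Solve both by \eqref{scheme}. The error of the first enters the second as a residual, which \eqref{stab} controls. For $v\in C^{m+3}(\R^d)$ the resulting $L^2$ error is again $O(\delta^{m-1})$.
\end{remark}

\subsection{Weak solutions}
On a Lipschitz domain the solution need not be smooth up to the boundary. The scheme still converges.

\begin{theorem}\label{thm:rough}
Let $f\in C(\overline\Om)$ and $g=0$, and let $v\in H_0^1(\Om)$ be the weak solution of $-\Delta v=f$. Then $\|u-v\|_\Om\to0$ as $\delta\to0$, for any node sets satisfying the hypotheses of Theorem \ref{thm:stab}.
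\end{theorem}

\begin{proof}
Write $\rho_0=\dist(\cdot,\partial\Om)$. Choose smooth cutoffs $0\le\chi_k\le1$ with $\chi_k=0$ for $\rho_0<1/k$, $\chi_k=1$ for $\rho_0>3/k$, and $|\nabla\chi_k|^2+|D^2\chi_k|\le Ck^2$. Since $\nabla v$ and $v/\rho_0$ belong to $L^2(\Om)$, we have $\|\rho_0(f+\Delta(\chi_kv))\|_\Om\to0$. By interior regularity, $\chi_kv\in H^2$. After mollification we obtain $v_k\in C_c^\infty(\Om)$ with
\[
\|v_k-v\|_\Om+\|\rho_0(f+\Delta v_k)\|_\Om\to0 .
\]
Fix $k$, and let $F=A_0(u-v_k|_X)$. For small $\delta$ we have $F=0$ on $\cC$. On $\cI$ we have $F_i=(f+\Delta v_k)(x_i)+O(\delta)$, with a constant depending on $k$. By \eqref{stab} and uniform continuity,
\[
\limsup_{\delta\to0}\|u-v_k\|_\Om\le C\|\rho_0(f+\Delta v_k)\|_\Om .
\]
Let $k\to\infty$.
\end{proof}

\begin{remark}[Scope]
The constants $\kappa_0$ and $R_0$ are independent of the nodes, but we have not computed them. The stencils they require are probably much larger than those used in practice. We make no claim about stencils of nearly minimal size, singular weights, or one-sided difference formulas in place of the collar interpolation.
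\end{remark}

\end{document}
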